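# Total Treatment Effects in Market Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decision to adopt a policy in a market turns on its total effect: the change in average outcomes when everyone is treated and prices adjust. Nonparametric methods based on price perturbations in a single market deliver only a local approximation to this effect, and only for a fixed number of goods. We show that the total effect itself can be estimated by quoting prices to $n$ participants per arm, in $O(\log n)$ waves, and observing each participant once. With a fixed number of goods and a unique regular equilibrium, our estimator is $\sqrt n$-consistent and asymptotically normal. Under a dominant-diagonal condition this extends to many goods and to a continuum of goods, including cases where no experiment of the same size can estimate price elasticities. With $J$ goods and $s$ times differentiable mean responses, the minimax error over all price experiments is of order $\min\{1,\,n^{-1/2}+(J/n)^{s/2}\}$. Consistency is therefore possible exactly when $J=o(n)$. With a bounded number of waves it is possible exactly when $J=o(\log n)$. We also determine, with the sharp constant, the least cost of reaching a given precision.

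## 1 Introduction

A randomized trial compares treated and untreated participants who trade at the same prices. A policy adopted at scale changes those prices, so its effect can be very different from the trial's estimate (Heckman et al., 1998). A policymaker needs the *total effect*, which compares the equilibrium where everyone is treated with the equilibrium where no one is.

The accepted way to measure this effect is to randomize whole markets (Hudgens and Halloran, 2008; Filmer et al., 2023), which calls for many markets that do not trade with each other. Munro, Kuang and Wager (2025) ask what can be learned when there is just one. They assume that spillovers run through prices, and they add small random shifts to the prices that individuals face. This identifies the marginal effect of treating slightly more people, which they estimate at a rate slower than $n^{-1/4}$. They point out that the total effect is out of reach, because it depends on behavior at prices that nobody in their experiment faces. They also hold the number of goods fixed, and they leave a continuum of goods for future work.

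These two restrictions are hard to lift together. One can shift prices by more, but the counterfactual equilibrium is an unknown point in a space with one dimension per good. Covering that space takes exponentially many participants. Even a local extrapolation involves $J^2$ cross-price elasticities when there are $J$ goods.

In this paper we lift both restrictions and determine how well the total effect can be learned. We keep the behavioral model of Munro et al. (2025), in which individual demand may be heterogeneous and discontinuous. We give the experimenter two further abilities. She may shift an individual's prices by an amount comparable to the policy's own effect on prices. She may also enroll participants in waves, choosing later prices in light of earlier trades.

Our main result is a design with $O(\log n)$ waves and error of order
$$n^{-1/2}+(J/n)^{s/2},$$
where $s$ is the smoothness of mean demand and mean outcomes. No price experiment has a better worst-case rate. The bound depends on the goods only through how thinly each is traded, so it also covers a continuum of goods. When $J=o(n^{1-1/s})$, the estimator is asymptotically normal and efficient, and it comes with simple confidence intervals.

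The design never estimates a vector or matrix of elasticities. This is essential, because once $J\ge\sqrt n$ no experiment can reliably recover even the signs of the outcome elasticities. Adaptivity is essential too. With any bounded number of waves, consistency requires a sample size that is more than exponential in $J$.

Finally, we ask whether cheap observations near current prices can substitute for costly ones near the counterfactual equilibrium. To first order they cannot: for a general cost function, our design attains the smallest possible product of cost and mean squared error.

### 1.1 Related Work

The closest work is Munro et al. (2025), which builds on the local experiments of Wager and Xu (2021). Total effects have been estimated from one market under additional structure. Munro (2025) obtains efficient estimators when a known cutoff mechanism allocates a fixed number of goods. There a participant's report reveals her allocation at every price, whereas we see one point on each demand curve. Johari et al. (2022) and Bright et al. (2022) reduce interference bias in specific matching models. Budget-split designs (Liu et al., 2020; Liao and Kroer, 2023) have the platform run its mechanism separately in each arm. We share their aim of letting each arm face its own equilibrium, but we have no mechanism that clears an arm.

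The rate $n^{-1/2}+(J/n)^{s/2}$ is familiar from estimating a *known* smooth function of a $J$-dimensional parameter (Nemirovski, 2000; Koltchinskii and Zhilova, 2021; Koltchinskii and Li, 2023). From that literature, and from Robins et al. (2008), we take the idea of evaluating Taylor terms at independent estimates. Lin et al. (2024) use the jackknife to reach dimension about $n^{2/3}$ in estimating equations whose individual terms are fully observed and smooth. In our problem both the equation and the function of its root are unknown, and each participant supplies one evaluation of a possibly discontinuous curve.

The design also uses stochastic approximation (Robbins and Monro, 1951; Polyak and Juditsky, 1992), high-order finite differences (Fabian, 1967), and the idea of taking Newton steps without forming a Jacobian (Knoll and Keyes, 2004; Agarwal et al., 2017). Our bound for few waves adapts the chain constructions of parallel optimization (Nemirovski, 1994; Balkanski and Singer, 2018). The $J^2$ barrier for elasticities parallels the one for derivative-free optimization (Shamir, 2013).

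## 2 Model and Estimands

Goods are indexed by a compact metric space $\mathcal J$ with a Borel probability measure $\mu$ of full support. The leading case is $\{1,\dots,J\}$ with equal weights. Another is a geographic region with local prices. Prices and net demands are continuous functions on $\mathcal J$. We write $\|u\|_r$ for the $L^r(\mu)$ norm, so that $\|u\|_1=J^{-1}\sum_j|u_j|$ in the leading case. Real numbers are identified with constant functions.

We measure prices from the status quo, in units of a known bound on how far the policy can move them. The prices available to the experimenter are $\mathcal S=\{p:\|p\|_\infty<2\}$.

**Assumption 1.** Participants are drawn independently from a population. If participant $i$ receives treatment $w\in\{0,1\}$ and faces prices $p\in\mathcal S$, her outcome is $Y_i(w,p)$ and her net demand is $Z_i(w,p)$. These are jointly measurable in $p$ and the participant's type.

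Let $y(w,p)=\mathbb E[Y_i(w,p)]$ and $z(w,p)=\mathbb E[Z_i(w,p)]$. Our estimand is
$$\tau^*_{\rm TOT}=V_1-V_0,\qquad V_w=y(w,p_w^*),\qquad z(w,p_w^*)=0. \tag{1}$$
This is the large-market version of the total effect in Munro et al. (2025). The labels $0$ and $1$ may stand for any two targeting rules, since covariates and randomization can be absorbed into a participant's type.

A *price experiment* enrolls participants in waves. Participant $i$ receives a treatment $W_i$ and a quote $Q_i\in\mathcal S$, chosen using earlier waves and independent randomness. We observe $Y_i(W_i,Q_i)$ and $Z_i(W_i,Q_i)$. The total number enrolled is bounded, and the experiment has *size $n$* if it enrolls at most $n$ participants under each treatment.

The experiment takes place inside one market, and the experimenter settles the difference $Q_i-P$ between the quote and the market price $P$. This difference is the price shifter of Munro et al. (2025). Everyone else trades at $P$, which we neither use nor restrict. The treated share of the market may be negligible throughout.

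### 2.1 Regularity Conditions

The following conditions apply to both values of $w$. They involve an integer $s\ge2$ and constants $L\ge1$, $d\ge1$ and $\rho\in(0,1)$.

**Assumption 2.** For each $p\in\mathcal S$, almost surely $|Y_i(w,p)|\le L$, $\|Z_i(w,p)\|_1\le L$ and $\|Z_i(w,p)\|_\infty\le Ld$. Moreover, $\mathbb E|Z_{ij}(w,p)|\le L$ for every good $j$.

Quantities are scaled so that average trade in each good is of order one. The parameter $d$ measures how concentrated one person's trade can be. If each buyer picks one of $J$ goods, then $d=J$. If each participant trades over a fixed fraction of a region, then $d$ is constant even with a continuum of goods.

**Assumption 3.** Each $F\in\{y(w,\cdot),z(w,\cdot)\}$ is $s$ times continuously Fréchet differentiable on $\mathcal S$. For $1\le k\le s$ and all exponents in $[1,\infty]$ with $1/r=\sum_l1/r_l$,
$$\big\|D^kF(p)[u_1,\dots,u_k]\big\|_r\le L\prod_{l=1}^k\|u_l\|_{r_l}. \tag{2}$$

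For $k=1$ and $J$ goods, (2) says that the Jacobian of $z$ has bounded absolute row and column sums, and that each price has an effect of order at most $1/J$ on mean outcomes. No sparsity is required.

**Assumption 4.** There is an equilibrium with $\|p^*_w\|_\infty\le1$. For all $p\in\mathcal S$, all $u$ and all $r\in[1,\infty]$, we have $\|u+Dz(w,p)u\|_r\le\rho\|u\|_r$.

After rescaling quantities, this holds when own-price effects are negative and uniformly dominate the sum of cross-price effects in each row and column. Such conditions are classical in stability theory (Arrow and Hahn, 1971), and they make $p_w^*$ unique. Dominance is unnecessary for a fixed number of goods (Corollary 3).

Our last condition is used only for inference. It is the analogue of the weak continuity condition of Munro et al. (2025).

**Assumption 5.** For all $p,p'\in\mathcal S$,
$$\mathbb E\big[|Y_i(w,p)-Y_i(w,p')|^2+\|Z_i(w,p)-Z_i(w,p')\|_1^2\big]\le L\|p-p'\|_2 .$$

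The variances below are those of the outcome adjusted for the participant's effect on prices:
$$\psi_i(w)=Y_i(w,p_w^*)-V_w-\lambda_wZ_i(w,p_w^*),\qquad \lambda_w=Dy(w,p^*_w)\,Dz(w,p^*_w)^{-1}. \tag{3}$$
We write $\sigma_w^2=\mathbb E[\psi_i(w)^2]$.

## 3 Estimation and Inference

Raising prices where demand exceeds supply locates the equilibrium to within about $\sqrt{d/n}$. The difficulty is to remove the effect of the remaining error. Continuing to adjust prices passes noise through a nonlinear demand system, which in general leaves a bias of order $d/n$.

We instead adjust prices in the *linearized* market, which we emulate through finite differences of actual responses. In a linear recursion, noise stays centered. The curvature omitted by the linearization is a sum of multilinear terms, which we evaluate at independent copies of the price correction.

### 3.1 A Sequential Price Experiment

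We run the same procedure in both arms and suppress $w$. Fix a smooth $\chi:\mathbb R\to[-3/2,3/2]$ with $\chi(t)=t$ on $[-1,1]$ and with a compactly supported derivative taking values in $[0,1]$. It acts on prices good by good.

A *batch* of size $b$ at $p$ quotes $\chi(p)$ to $b$ new participants. With $\bar Y$ and $\bar Z$ their average responses, it returns
$$\hat f_b(p)=\bar Z+\chi(p)-p,\qquad \hat g_b(p)=\bar Y.$$
The expectations $f(p)$ and $g(p)$ are defined for every $p$. They equal $z(p)$ and $y(p)$ when $\|p\|_\infty\le1$.

Let $c_0,\dots,c_{s-1}$ be the weights for which $\sum_ac_aq(a)=q'(0)$ for all polynomials $q$ of degree below $s$. Given a pilot price $\hat p$ and an amplification factor $T\ge1$, define for $F\in\{f,g\}$ and $1\le k<s$
$$\hat D_b^kF[u_1,\dots,u_k]=T^{-k}\sum_{a\in\{0,\dots,s-1\}^k}c_{a_1}\cdots c_{a_k}\,\hat F_b\Big(\hat p+T\sum_{l=1}^ka_lu_l\Big). \tag{4}$$
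Every term uses a new batch.

For a base batch size $m$, set
$$\bar\rho=\frac{1+\rho}2,\qquad\gamma=\bar\rho^{1/(2s)},\qquad K=1+\Big\lfloor\frac{\log m}{\log(1/\gamma)}\Big\rfloor,\qquad m_k=\lceil m\gamma^{K-k}\rceil .$$
Write $[u]_a$ for $u$ truncated good by good to $[-a,a]$. The price change that removes an excess demand $v$ in the linearized market is estimated by $\operatorname{Solve}(v)=u_K$, where
$$u_0=0,\qquad u_k=\big[v+u_{k-1}+\hat D^1_{m_k}f[u_{k-1}]\big]_{\kappa/T}. \tag{5}$$
The constant $\kappa$ depends only on $(s,L,\rho)$ and is given in (11).

Finally, given a procedure that produces a price correction $H$, run it on $s-1$ disjoint groups of new participants to get copies $H^{(1)},\dots,H^{(s-1)}$. Then set
$$N_F(H)=\sum_{k=2}^{s-1}\frac1{k!}\,\hat D^k_mF[H^{(1)},\dots,H^{(k)}]. \tag{6}$$

**Design 1. Sequential Price Experiment.** In each arm:

1. Set $q_0=0$ and $q_k=[q_{k-1}+\hat f_{m_k}(q_{k-1})]_1$ for $k\le K$. The pilot price is $\hat p=q_K$.
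2. Define procedures $H_0=0$ and $H_t=\operatorname{Solve}\big(\hat f_m(\hat p)+N_f(H_{t-1})\big)$ for $1\le t\le s-2$.
3. Quote $\hat p$ to the main batch $I$, which consists of all of the $n$ participants not needed in other steps. Record its averages $\bar Y_I$ and $\bar Z_I$.
4. Compute $H=\operatorname{Solve}\big(\bar Z_I+N_f(H_{s-2})\big)$ and
$$\hat V=\bar Y_I+\hat D^1_mg[H]+N_g(H_{s-2}).$$

The estimator is $\hat\tau=\hat V_1-\hat V_0$.

When $s=2$, step 2 and the terms $N_F$ disappear. Outcomes never affect later quotes, so they may be measured after trading has ended.

Since $\sum_km_k\le2m/(1-\gamma)$, at most $C_0m$ participants lie outside the main batch, for a constant $C_0=C_0(s,\rho)\ge1$. We take $m=\lfloor n/(2C_0T)\rfloor$ and require $n\ge4C_0T^3d$. The main batch then contains a fraction at least $1-1/(2T)$ of the sample. Running copies side by side, the design takes at most $s(K+1)=O(\log n)$ waves.

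### 3.2 Rates and Confidence Intervals

**Theorem 1.** *Under Assumptions 1–4, Design 1 with $T=1$ satisfies*
$$\mathbb E\big[(\hat\tau-\tau^*_{\rm TOT})^2\big]^{1/2}\le C\big\{n^{-1/2}+(d/n)^{s/2}\big\}$$
*for all $n\ge4C_0d$. The constant $C$ depends only on $(s,L,\rho)$, and not on the set of goods.*

Letting $T$ grow makes the noise from the auxiliary batches negligible, even though their share of the sample vanishes. The variance involves $\lambda_w$, which we avoid estimating by replication (cf. Ibragimov and Müller, 2010). Fix $B\ge2$ and run $B$ independent copies of the design side by side, each of size $\lfloor n/B\rfloor$. With $\bar\tau$ and $\hat S$ the mean and sample standard deviation of the $B$ estimates, use the Student interval
$$\bar\tau\pm t_{B-1,\,1-\alpha/2}\,\hat S/\sqrt B. \tag{7}$$

**Theorem 2.** *Under Assumptions 1–5, if $n\ge4C_0T^3d$, then*
$$\hat V_w=V_w+\frac1{|I_w|}\sum_{i\in I_w}\psi_i(w)+R_w,\qquad \mathbb E[R_w^2]^{1/2}\le C\Big\{\frac1{\sqrt{Tn}}+\Big(\frac{T^3d}n\Big)^{s/2}\Big\}, \tag{8}$$
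*where $I_w$ is the main batch in arm $w$ and $C=C(s,L,\rho)$.*

*Consider any sequence of such markets with $(s,L,\rho)$ fixed, $\sigma^2=\sigma_0^2+\sigma_1^2$ bounded away from zero, and $d=o(n^{1-1/s})$. Choose $T\to\infty$ with $T^3d=o(n^{1-1/s})$. Then*
$$\sqrt n\,(\hat\tau-\tau^*_{\rm TOT})/\sigma\Rightarrow\mathcal N(0,1).$$
*The same limit holds for $\bar\tau$, and the coverage of (7) tends to $1-\alpha$.*

With a fixed number of goods, one preliminary wave removes the need for dominance and for knowledge of the constants.

**Corollary 3.** *Let $J$ be fixed, let $\sigma>0$, and let Assumptions 1–3 and 5 hold with $s=2$ and an unknown $L$. In place of Assumption 4, suppose that $z(w,\cdot)$ has exactly one zero in $[-1,1]^J$ and that its Jacobian there is invertible. Then there is a price experiment of size $n$, with $O(\log n)$ waves, for which the limit law and coverage in Theorem 2 hold.*

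For $s>2$, Theorem 2 applies in markets where the individual elasticities cannot be learned. Let $\mathcal M(J)$ be the class of markets with $J$ equally weighted goods that satisfy Assumptions 1–5 with $d=J$, for fixed $s$, $\rho$ and $L\ge18$.

**Proposition 4.** *Let $n\le J^2$. For every price experiment of size $n$ and every estimator of the signs of $\partial y(1,p_1^*)/\partial p_j$, there is a market in $\mathcal M(J)$ in which all these derivatives equal $\pm1/(4J)$ and the expected fraction of wrong signs is at least $1/16$.*

## 4 Limits of Single-Market Experiments

### 4.1 The Minimax Rate

An experimenter might prefer small price changes for many people to larger changes for a few. To allow for this, let $\mathcal E(n)$ contain all price experiments, of any size and with any number of waves, that always satisfy
$$\sum_{i:W_i=1}\|Q_i\|_2^2\le4n.$$
This class includes every experiment of size $n$. It also permits arbitrarily many observations at status quo prices.

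**Theorem 5.** *For all $n,J\ge1$, with constants depending only on $(s,L,\rho)$,*
$$\inf_{\mathcal E(n),\ \hat\tau}\ \sup_{\mathcal M(J)}\ \mathbb E\big[(\hat\tau-\tau^*_{\rm TOT})^2\big]^{1/2}\asymp\min\big\{1,\ n^{-1/2}+(J/n)^{s/2}\big\}.$$
*The same holds for the infimum over experiments of size $n$.*

Thus consistency is possible if and only if $J=o(n)$, and the rate $n^{-1/2}$ if and only if $J=O(n^{1-1/s})$. The lower bound holds even if the distribution of untreated responses is known, so data on the untreated rest of the market cannot help.

For comparison, the design of Munro et al. (2025) shifts $n$ participants' prices by $h_n$. It spends a total squared perturbation of order $nh_n^2$ to estimate the marginal effect with error $(nh_n^2)^{-1/2}$. For fixed $J$, the same expenditure buys the total effect to the same order of accuracy.

### 4.2 The Need for Adaptivity

**Theorem 6.** *Fix $R\ge1$. For every $\Lambda>0$ there is a $c=c(R,\Lambda,s,\rho)>0$ such that, whenever $n\le e^{\Lambda J}$, every estimator based on an experiment of size $n$ with at most $R$ waves has*
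$$\sup_{\mathcal M(J)}\mathbb E\big[(\hat\tau-\tau^*_{\rm TOT})^2\big]\ge c.$$
*Conversely, if $J=o(\log n)$, one wave suffices for uniform consistency over $\mathcal M(J)$.*

### 4.3 The Cost of Precision

Suppose that enrolling a participant with treatment $w$ and quote $p$ costs $c_w(p)\in[0,L]$, where $c_w$ is $L$-Lipschitz in $\|\cdot\|_2$. The cost may include recruitment and the deadweight loss from trading away from the market price. Write $c_w^*=c_w(p_w^*)$ and
$$\Gamma=\Big(\sigma_0\sqrt{c_0^*}+\sigma_1\sqrt{c_1^*}\Big)^2 .$$

**Theorem 7.** *Take a sequence of markets as in Theorem 2, with each $\sigma_w$ and $c_w^*$ bounded away from zero.*

*(a) Design 1, with $T$ as in Theorem 2 and $\lfloor n\sigma_w/\sqrt{\Gamma c_w^*}\rfloor$ participants in arm $w$, has total cost $(1+o_p(1))\,n$ and mean squared error $(1+o(1))\,\Gamma/n$.*

*(b) Suppose also that $\|p_w^*\|_\infty\le1/2$, and that the covariances of $Y_i(w,p)-\lambda_wZ_i(w,p)$ with $Y_i(w,p)$ and with $Z_i(w,p)$ satisfy Assumption 3 as functions of $p$. For every $\epsilon>0$ and all large $n$, there is a family of markets with the following properties:*

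- *Each satisfies Assumptions 1–4 with constants $2L$ and $\bar\rho$.*
- *In each, the law of every response has density $1+O(n^{-1/2})$ relative to its original law.*
- *Every estimator based on a price experiment of total cost at most $n$ has mean squared error at least $(1-\epsilon)\Gamma/n$ in one of them.*

With unit costs the bound is $(\sigma_0+\sigma_1)^2/n$, the Neyman allocation variance for the adjusted outcomes (3). In general, only the costs at the two equilibria enter.

## 5 Example: Differentiated Goods and Local Prices

Consider a mixed logit market. Under each treatment, buyer $i$ has attractions $a_{ij}\ge0$, a price sensitivity $\beta_i$ and values $v_{ij}$, with an arbitrary joint distribution. Define
$$\pi_{ij}(p)=\frac{a_{ij}e^{-\beta_ip_j}}{1+\int a_ie^{-\beta_ip}\,d\mu}.$$
Suppose that, for some $b\ge1$,
$$\beta_i\in[1/b,b],\qquad \|a_i\|_1\le b,\qquad \mathbb E[a_{ij}]\in[1/b,b],\qquad |v_{ij}|\le b .$$

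We consider two versions. With $J$ goods, the buyer maximizes utility with Gumbel shocks and buys good $j$ with probability $\pi_{ij}/J$. Her demand $X_i$ is then $J$ times the $j$-th basis vector, and $d=J$. With a continuum of locations, her demand is $X_i=\pi_i$, where $a_i$ is continuous and $\|a_i\|_\infty\le bd$.

In both versions, supply per buyer is a fixed function $x$ with $\|x\|_\infty\le b$. We set $Z_i=\eta(X_i-x)$ and $Y_i=\int v_iX_i\,d\mu$.

**Proposition 8.** *Suppose equilibria exist with $\|p_w^*\|_\infty\le1$. For a sufficiently small $\eta=\eta(b)$, Assumptions 2–5 hold for every $s$, with $L$ and $\rho$ depending only on $(b,s)$.*

In this example, $\sqrt n$ inference is therefore available with $J=n^{1-\epsilon}$ goods for any $\epsilon>0$. The design makes no use of the logit form.

The required price shifts can be modest. In the calibration of Munro et al. (2025) to the cash transfer studied by Filmer et al. (2023), the program moves the price of an egg from 6.07 to 6.26 pesos. Our main batches would face shifts of about 0.19 pesos under treatment and about zero under control. Their simulated local experiment shifts every household's price by 0.15 pesos.

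## 6 Discussion

A single market can reveal the effect of a policy at scale, without a parametric model and without treating more than a small part of the market. Under our conditions, consistency requires the number of experimental participants per good to grow. Beyond logarithmically many goods, it also requires an unbounded number of waves.

The results rely on individual price quotes, on a population that is stable across waves, and on participants responding to a quote as they would to a market price. They concern the large-market effect (1), which can differ from the effect in a particular finite market. Our constants grow quickly with $s$, so small values of $s$ are the natural choice in practice. We do not know whether order $\log n$ waves are necessary, or how far dominance can be weakened when there are many goods. Market power remains outside the model.

## Appendix A: Proof of Main Results

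Unless stated otherwise, constants depend only on $(s,L,\rho)$ and on the exponents shown. In Sections A.1–A.3 we fix an arm and suppress $w$.

We measure a random function $X$ on $\mathcal J$ in two ways. The first is its overall size, $\|X\|_{(r)}=(\mathbb E\|X\|_r^r)^{1/r}$. We write $X=O_{\rm str}(a)$ if $\|X\|_{(r)}\le C_ra$ for all $2\le r<\infty$.

The second is the size of its averages. For $1\le\alpha<2$, let
$$\mathsf w_\alpha(X)=\sup_\ell\ \mathbb E\big[\ell(X)^2\mid\hat p\big]^{1/2},$$
where $\ell$ ranges over linear functionals with $|\ell(u)|\le\|u\|_\alpha$ for all $u$. We write $X=O_{\rm wk}(a)$ if $\mathbb E[\mathsf w_\alpha(X)^q]^{1/q}\le C_{\alpha,q}\,a$ for all $\alpha\in[1,2)$ and $2\le q<\infty$. For scalar $X$, this implies $\mathbb E[X^2]^{1/2}\le Ca$. Lemma 12 in Appendix B gives the rules for these symbols.

### A.1 Proof of Theorem 1

We allow any $T\ge1$ with $n\ge4C_0T^3d$. Put
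$$\delta=\sqrt{d/m},\qquad\beta=T^{-1}m^{-1/2}+T^{s-1}\delta^s.$$
Since $m\ge n/(4C_0T)$ and $\gamma^K\le1/m$,
$$T\delta\le1,\qquad \delta m^{-1/2}\le\beta,\qquad \rho^K\le m^{-2s}\le\delta^s,\qquad \beta\le C\big\{(Tn)^{-1/2}+(T^3d/n)^{s/2}\big\}. \tag{9}$$

**The functions $f$ and $g$.** We have $f(p^*)=0$ and $g(p^*)=V$. The chain rule gives
$$u+Df(p)u=\big(\mathrm{Id}+Dz(\chi(p))\big)\big(\chi'(p)u\big),$$
so $\mathrm{Id}+Df(p)$ has norm at most $\rho$ in every $L^r$, for every $p$.

For $F\in\{y,\,z+\mathrm{Id}\}$, the derivative $D^k(F\circ\chi)(p)[u_1,\dots,u_k]$ is a sum over partitions of $\{1,\dots,k\}$. Each term is a derivative of $F$ applied to the functions $\chi^{(|P|)}(p)\prod_{l\in P}u_l$, one for each block $P$. By Hölder's inequality, $f$ and $g$ therefore satisfy (2) everywhere, with a constant $L_1=L_1(s,L)$. In particular, their Taylor polynomials of degree $s-1$ have remainder at most $L_1\|v\|_{rs}^s$ in $L^r$ at an increment $v$.

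**Finite differences.** Applied to the Taylor polynomial at $\hat p$, the weights in (4) return its mixed derivative in $a_1,\dots,a_k$ at zero. Hence
$$\hat D_b^kF[u_1,\dots,u_k]=D^kF(\hat p)[u_1,\dots,u_k]+e+\xi,\qquad \|e\|_r\le L_2T^{s-1}\sum_l\|u_l\|_{rs}^s, \tag{10}$$
with $L_2=L_2(s,L)$. By Lemma 12(b), the sampling error $\xi$ is $O_{\rm str}(\sqrt{d/b}+d/b)$ and $O_{\rm wk}(T^{-1}b^{-1/2})$. We set
$$\kappa=\min\{1,\ (1-\rho)/(2L_2)\}. \tag{11}$$

**The pilot.** Truncation to $[-1,1]$ moves no coordinate away from $p^*$. Also $\sqrt{d/m_k}+d/m_k\le2\delta\gamma^{k-K}$. Therefore
$$\|q_k-p^*\|_{(r)}\le\rho\|q_{k-1}-p^*\|_{(r)}+C_r\delta\gamma^{k-K}.$$
Since $\rho<\gamma$, iterating and using (9) gives $h:=p^*-\hat p=O_{\rm str}(\delta)$. It follows that $f(\hat p)=O_{\rm str}(\delta)$.

Let $A=-Df(\hat p)=-Dz(\hat p)$. Its inverse $\sum_{k\ge0}(\mathrm{Id}-A)^k$ has norm at most $1/(1-\rho)$ in every $L^r$.

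**Lemma 9.** *If $v=O_{\rm str}(\delta)$ is determined before the batches in (5) are drawn, then $\operatorname{Solve}(v)=O_{\rm str}(\delta)$ and $\operatorname{Solve}(v)=A^{-1}v+O_{\rm wk}(\beta)$.*

*Proof.* By (10), the $k$-th iterate before truncation is
$$\tilde u_k=v+(\mathrm{Id}-A)u_{k-1}+e_k+\xi_k.$$
Because $\|u_{k-1}\|_\infty\le\kappa/T$, we have $\|u_{k-1}\|^s_{rs}\le(\kappa/T)^{s-1}\|u_{k-1}\|_r$. By (11), $\|e_k\|_r\le\frac{1-\rho}2\|u_{k-1}\|_r$. Thus
$$\|u_k\|_{(r)}\le\|\tilde u_k\|_{(r)}\le\bar\rho\,\|u_{k-1}\|_{(r)}+C_r\delta\gamma^{k-K}.$$
Since $\bar\rho<\gamma$, both $u_k$ and $\tilde u_k$ are $O_{\rm str}(\delta\gamma^{k-K})$, uniformly in $k$. This proves the first claim.

Good by good, $|u_k-\tilde u_k|\le(T/\kappa)^{s-1}|\tilde u_k|^s$. Together with (10), this gives
$$e_k+(u_k-\tilde u_k)=O_{\rm str}\big(T^{s-1}\delta^s\gamma^{s(k-K)}\big).$$
Moreover, $\xi_k=O_{\rm wk}(T^{-1}m^{-1/2}\gamma^{(k-K)/2})$. Hence $u_k=v+(\mathrm{Id}-A)u_{k-1}+\zeta_k$ with $\zeta_k=O_{\rm wk}(\beta\gamma^{s(k-K)})$, uniformly in $k$. Solving this recursion,
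$$u_K-A^{-1}v=-(\mathrm{Id}-A)^KA^{-1}v+\sum_{k=1}^K(\mathrm{Id}-A)^{K-k}\zeta_k .$$
The first term is $O_{\rm str}(\delta^s)$ by (9). The sum is $O_{\rm wk}(\beta)$ because $\rho\gamma^{-s}\le\bar\rho^{1/2}<1$. ∎

**Lemma 10.** *If a procedure gives $H'=O_{\rm str}(\delta)$ and $H'-h=O_{\rm wk}(\varepsilon)$, then for $F\in\{f,g\}$ we have $N_F(H')=O_{\rm str}(\delta)$ and*
$$N_F(H')=F(p^*)-F(\hat p)-DF(\hat p)h+O_{\rm wk}(\delta\varepsilon+\beta).$$

*Proof.* Apply (10) to each term of (6). The errors $e+\xi$ are $O_{\rm wk}(\beta)$, and they are $O_{\rm str}(\delta)$ because $T\delta\le1$. With $M=D^kF(\hat p)$, the leading term $M[H^{(1)},\dots,H^{(k)}]$ is $O_{\rm str}(\delta^k)$. It differs from $M[h,\dots,h]$ by
$$\sum_{l=1}^kM[H^{(1)},\dots,H^{(l-1)},\,H^{(l)}-h,\,h,\dots,h].$$
Given $\hat p$, the copies are independent and $h$ is fixed. By Lemma 12(c), this sum is $O_{\rm wk}(\delta^{k-1}\varepsilon)$. Finally, Taylor's theorem gives
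$$\sum_{k=2}^{s-1}\frac1{k!}D^kF(\hat p)[h,\dots,h]=F(p^*)-F(\hat p)-DF(\hat p)h+O_{\rm str}(\delta^s).\qquad∎$$

**Conclusion.** Write $H_{s-1}$ for the correction $H$ in step 4. We claim that, for $0\le t\le s-1$,
$$H_t=O_{\rm str}(\delta),\qquad H_t-h=O_{\rm wk}(m^{-1/2}+\beta+\delta^{t+1}).$$
This holds for $t=0$. Suppose it holds for $t-1$. For $F=f$, the leading term in Lemma 10 is $Ah-f(\hat p)$. Using (9), the input to Solve at level $t$ is therefore $O_{\rm str}(\delta)$ and equals
$$Ah+\xi^{(t)}+O_{\rm wk}(\beta+\delta^{t+1}).$$
Here $\xi^{(t)}$ is the sampling error of the batch at $\hat p$, whose size is $m$ or $|I|\ge m$. Lemma 9 gives $H_t=O_{\rm str}(\delta)$ and
$$H_t=h+A^{-1}\xi^{(t)}+O_{\rm wk}(\beta+\delta^{t+1}).$$
Since $\xi^{(t)}=O_{\rm wk}(m^{-1/2})$, the claim follows.

At $t=s-1$, the last display reads $H=h+A^{-1}(\bar Z_I-z(\hat p))+O_{\rm wk}(\beta)$. By (10) and Lemma 10,
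$$\hat D_m^1g[H]=Dy(\hat p)H+O_{\rm wk}(\beta),\qquad N_g(H_{s-2})=V-y(\hat p)-Dy(\hat p)h+O_{\rm wk}(\beta).$$
Let $\lambda(p)=Dy(p)Dz(p)^{-1}$ and $\psi_i(p)=Y_i(p)-y(p)-\lambda(p)\{Z_i(p)-z(p)\}$. Adding the three terms of $\hat V$ gives
$$\hat V=V+\frac1{|I|}\sum_{i\in I}\psi_i(\hat p)+O_{\rm wk}(\beta). \tag{12}$$
We have $|\lambda(p)u|\le L\|u\|_1/(1-\rho)$, so the $\psi_i(\hat p)$ are bounded by a constant. They are independent and centered given $\hat p$, and $|I|\ge n/2$. Taking $T=1$ in (9) and (12) proves the theorem. ∎

### A.2 Proof of Theorem 2

We have the identity
$$\lambda(\hat p)-\lambda(p^*)=\big[Dy(\hat p)-Dy(p^*)-\lambda(p^*)\{Dz(\hat p)-Dz(p^*)\}\big]Dz(\hat p)^{-1}.$$
By (2) with $k=2$ and $r_1=r_2=2$, this functional is bounded at $u$ by $C\|h\|_2\|u\|_2$. Assumption 5 and inequality (15) below then give
$$\mathbb E\big[(\psi_i(\hat p)-\psi_i(p^*))^2\mid\hat p\big]\le C\|h\|_2 .$$
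Replacing $\psi_i(\hat p)$ by $\psi_i(p^*)$ in (12) therefore adds an error with second moment at most $C\delta/n\le C/(Tn)$. This proves (8).

Under the stated growth conditions, $\mathbb E[R_w^2]=o(1/n)$ and $|I_w|/n\to1$. The $\psi_i(w)$ are uniformly bounded and the arms are independent, so Lindeberg's theorem gives the normal limit. The $B$ standardized replicates converge jointly to independent standard normals. Their t-statistic thus converges to $t_{B-1}$. ∎

### A.3 Proof of Corollary 3

Spread $\lfloor n^{3/4}\rfloor$ participants evenly over a grid in $[-1,1]^J$ of mesh $\epsilon\asymp n^{-1/(4J+16)}$. The grid has $O(n^{1/4})$ points. By Hoeffding's inequality and a union bound, the sample means estimate $z$ on it with uniform error $O_p(n^{-1/4}\sqrt{\log n})=o_p(\epsilon)$.

Let $\tilde p$ minimize the norm of estimated net demand on the grid. Uniqueness, invertibility and compactness give $\|z(p)\|_2\ge c\|p-p^*\|_2$ on the cube, for some $c>0$ depending on the market. Hence $\tilde p-p^*=O_p(\epsilon)$. Differences between neighboring grid points give a consistent estimate $\hat\Xi$ of $Dz(p^*)$.

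For an integer $k\ge2$, define
$$Y_i'(p)=Y_i(\tilde p+p/k),\qquad Z_i'(p)=-k\,\hat\Xi^{-1}Z_i(\tilde p+p/k).$$
Let $k\to\infty$ with $k\le\log n$. Then $\mathrm{Id}+Dz'\to0$ uniformly on $\mathcal S$, and the equilibrium $k(p^*-\tilde p)$ tends to zero, both in probability. With probability tending to one, the transformed market therefore satisfies Assumptions 1–5 with $s=2$, $d=1$, $\rho=1/2$ and $L=k^2$. Its value $V$ and its variables $\psi_i$ are unchanged.

Run Design 1 on this market with the remaining participants and $T=\log n$. The constant in (8) now depends only on $k$. Let $k$ grow slowly enough that this constant is eventually at most $T^{1/4}$. Then $R_w=o_p(n^{-1/2})$, and the argument of Section A.2 applies. ∎

### A.4 Proof of Proposition 4

We first describe the markets used here and in the next two proofs. Take functions $(z,y)$ with $|z_j|\le3$ and $|y|\le1$. Participant $i$ draws a uniform good $j(i)$ and independent uniform variables $U_i,U_i'$ on $[-1,1]$. Under treatment,
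$$Z_{ij}(1,p)=4J\,\mathbf 1\{j=j(i)\}\operatorname{sign}\big(z_j(p)/4-U_i\big),\qquad Y_i(1,p)=\operatorname{sign}\big(y(p)-U_i'\big). \tag{13}$$
The mean responses are $z$ and $y$. Under control we use the same construction with $(z,y)=(-p,0)$, so $V_0=0$.

Suppose that $p+z(p)$ satisfies (2) with constant $\rho$, that $y$ satisfies (2) with constant $1$, and that $z$ has a zero in $[-1,1]^J$. Then this market lies in $\mathcal M(J)$. Assumptions 1–4 are immediate, and the left side of Assumption 5 equals
$$2|y(p)-y(p')|+8\|z(p)-z(p')\|_1\le18\|p-p'\|_2.$$

We use three standard facts (see Tsybakov, 2009, Chapter 2). For random signs with means $a$ and $a'$,
$$\mathrm{KL}\le\chi^2=(a-a')^2/(1-a'^2). \tag{14}$$
Conditional divergences add over the participants of an adaptive experiment, by the chain rule. The two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$.

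For the proposition, take $z(p)=-p$ and $y(p)=(4J)^{-1}\sum_j\omega_jp_j$, with independent uniform signs $\omega_j$. Then $|y|\le1/2$, and flipping one sign changes $y$ by at most $1/J$. The divergence between the two resulting laws of the data is at most $4n/(3J^2)\le4/3$. Each sign is therefore misjudged with probability at least $\frac14e^{-4/3}>1/16$. ∎

### A.5 Proof of Theorem 5

The upper bound follows from Theorem 1, using $\hat\tau=0$ when $n<4C_0J$.

For the lower bound, we make outcomes respond only near an equilibrium that the experiment cannot find. Fix smooth functions $\phi,\varsigma:\mathbb R\to[0,1]$ such that $\phi=0$ on $(-\infty,1/2]$, $\phi=1$ on $[1,\infty)$, $\varsigma(0)=1$, and $\varsigma$ is supported in $(-1/2,1/2)$.

**Lemma 11.** *For a set of goods $\mathcal I$, a vector $\theta$ and a scale $0<a\le1$, let*
$$\Theta(p)=\phi\Big(\frac1{|\mathcal I|}\sum_{j\in\mathcal I}\varsigma\Big(\frac{p_j-\theta_j}a\Big)\Big).$$

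*(a) $\Theta(p)=1$ if $p=\theta$ on $\mathcal I$. Also, $\Theta(p)\ne0$ only if $|p_j-\theta_j|<a/2$ for more than half of the goods in $\mathcal I$.*

*(b) $\Theta$ satisfies (2) with constant $C_s\{J/(a|\mathcal I|)\}^s$.*

*(c) Let $\theta_j=\theta^0+a\omega_j$, with the $\omega_j$ independent and uniform on $\{1,\dots,M\}$. Then $\mathbb P(\Theta(p)\ne0)\le(4/M)^{|\mathcal I|/2}$ for each fixed $p$.*

*Proof.* Part (a) is immediate. For (b), the chain rule writes $D^k\Theta$ as a sum over partitions. A block $P$ contributes a factor of at most $C_s(J/|\mathcal I|)a^{-|P|}\|\prod_{l\in P}u_l\|_1$, and Hölder's inequality applies. For (c), each good satisfies the inequality in (a) with probability at most $1/M$, independently. Take a union bound over at most $2^{|\mathcal I|}$ subsets. ∎

**A coupling.** Let $(z_\omega,y_\omega)$ be random, with $y_\omega$ equal to a constant $v$ at the zero of $z_\omega$. Run the experiment in the market $(z_\omega,0)$. Suppose that, with probability at least $3/4$, every treated quote has $y_\omega(Q_i)=0$. Using the same draws in (13) and the same experimenter randomness, the runs in the markets $(z_\omega,y_\omega)$ and $(z_\omega,-y_\omega)$ coincide on this event. Their total effects are $v$ and $-v$. Some market in the family therefore has mean squared error at least $3v^2/4$.

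**The term $n^{-1/2}$.** Take $z(p)=1/2-p$ and $y(p)=\pm(8\sqrt n)^{-1}\int p\,d\mu$. By (14) and the definition of $\mathcal E(n)$, the divergence between the two markets is at most $1/3$. Their total effects differ by $1/(8\sqrt n)$, so the minimax error is at least $cn^{-1/2}$. If $n>J^2$, then $(J/n)^{s/2}\le n^{-1/2}$ and we are done.

**The term $(J/n)^{s/2}$.** Let $n\le J^2$. Take $M=\lceil4e^{24}\rceil$ and $a=a_0\min\{1,\sqrt{J/n}\}$, where $a_0\le1/(3M)$. With $\omega$ as in Lemma 11(c), define
$$z_{\omega,j}(p)=\tfrac12-p_j+a\omega_j\phi(2p_j),\qquad \theta_j=\tfrac12+a\omega_j,\qquad y_\omega=c'a^s\,\Theta,$$
where $\mathcal I$ is the set of all goods. Then $z_\omega(\theta)=0$. For sufficiently small $a_0(s,\rho)$ and $c'(s)$, the markets $(z_\omega,\pm y_\omega)$ lie in $\mathcal M(J)$.

Let $\mathbb P$ be the joint law of $\omega$ and the data in the market $(z_\omega,0)$. Let $\mathbb Q$ be their joint law when the data instead come from $(1/2-p,\,0)$. Let $\mathcal A$ be the event that some treated quote has $\Theta(Q_i)\ne0$.

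By Lemma 11(a), such a quote has $\|Q_i\|_2^2>1/8$, and at most $32n$ treated quotes are this large. Under $\mathbb Q$ the quotes are independent of $\omega$. Hence
$$\mathbb Q(\mathcal A)\le32J^2e^{-12J}\le e^{-8J}.$$
Since $\phi(2p_j)\le4|p_j|$ and $|1/2-p_j|/4\le5/8$, inequality (14) bounds the divergence from one treated participant by $2M^2a^2\|Q_i\|_2^2$. Thus $\mathrm{KL}(\mathbb P\|\mathbb Q)\le8M^2a^2n\le J$. Applying the data processing inequality to $\mathbf 1_{\mathcal A}$,
$$\mathbb P(\mathcal A)\le\frac{\mathrm{KL}(\mathbb P\|\mathbb Q)+\log2}{\log(1/\mathbb Q(\mathcal A))}\le\frac14 .$$
The coupling with $v=c'a^s$ completes the proof. ∎

### A.6 Proof of Theorem 6

If $J<R$, then $n\le e^{\Lambda R}$ and Theorem 5 gives the lower bound. Otherwise, choose disjoint sets of goods $\mathcal I_1,\dots,\mathcal I_R$, each of size $\lfloor J/R\rfloor\ge J/(2R)$. Choose $M=M(R,\Lambda)$ such that
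$$R^2e^{\Lambda J}(4/M)^{J/(4R)}\le1/4\qquad\text{for all }J\ge1.$$
Draw the $\omega_j$ independently and uniformly from $\{1,\dots,M\}$. Put $a_1=1/M$ and $a_{k+1}=c'a_k^s$. Let $\theta^{(k)}$ equal $a_k\omega$ on $\mathcal I_k$ and zero elsewhere. Let $\Theta_k$ be the function in Lemma 11 for $(\mathcal I_k,\theta^{(k)},a_k)$, and set $\Theta_0=1$. Define
$$z^{(l)}(p)=-p+\sum_{k=1}^l\theta^{(k)}\Theta_{k-1}(p),\qquad z_\omega=z^{(R)},\qquad y_\omega=a_{R+1}\Theta_R.$$
By Lemma 11(b), $p+z_\omega(p)$ and $y_\omega$ satisfy (2) with constant $c'RMC_s(2R)^s$. We choose $c'\le1$ to make this at most $\rho$. The equilibrium is $\sum_k\theta^{(k)}\in[0,1]^J$, and $y_\omega=a_{R+1}$ there.

Consider an auxiliary run in which wave $l$ responds according to $(z^{(l)},0)$. The function $z^{(l)}$ depends on $\omega$ only through $\mathcal I_1,\dots,\mathcal I_l$. The quotes in wave $l$ are therefore independent of $\omega$ on $\mathcal I_l,\dots,\mathcal I_R$.

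By Lemma 11(c) and a union bound, with probability at least $3/4$, every treated quote in every wave $l$ has $\Theta_k=0$ for all $k\ge l$. On this event, $z^{(l)}=z_\omega$ and $y_\omega=0$ at all those quotes. By induction on waves, the auxiliary run then equals the run in $(z_\omega,0)$. The coupling of Section A.5 gives mean squared error at least $3a_{R+1}^2/4$.

For the converse, let $J=o(\log n)$. Use a grid in $[-1,1]^J$ with $\lfloor n^{1/(2J)}\rfloor\to\infty$ points per axis and $\lfloor\sqrt n\rfloor$ participants per point. By Hoeffding's inequality, all sample means are within $O_p(Jn^{-1/4}\sqrt{\log n})=o_p(1)$ of their expectations, uniformly over $\mathcal M(J)$. Assumption 4 gives
$$(1-\rho)\|p-p_w^*\|_\infty\le\|z(w,p)\|_\infty\le2\|p-p_w^*\|_\infty.$$
The grid point with the smallest estimated $\|z\|_\infty$ thus converges to $p_w^*$. Its average outcome is bounded and converges to $V_w$. ∎

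### A.7 Proof of Theorem 7

(a) Let $n_w$ be the size of arm $w$. The auxiliary batches cost $O(n/T)$, and $c_w(\hat p)-c_w^*\to0$ in probability. The total cost is therefore $\sum_wn_wc_w^*+o_p(n)=n+o_p(n)$. By (8), the mean squared error is $\sum_w\sigma_w^2/n_w+o(1/n)=\Gamma/n+o(1/n)$.

(b) Fix a small $\epsilon>0$. Constants may now also depend on the lower bounds for $\sigma_w$ and $c_w^*$. For a response $(Y,Z)$ at $(w,p)$, define
$$\varphi=Y-y(w,p)-\lambda_w\{Z-z(w,p)\}.$$
This variable is centered and bounded. Also define
$$\vartheta_w(p)=1-\phi\big(\|p-p_w^*\|_2^2/\epsilon^2\big),\qquad \zeta_w=(2w-1)\sqrt{c_w^*}/\sigma_w.$$
In market $t$, give the response at $(w,p)$ density $1+t\zeta_w\vartheta_w(p)\varphi$ relative to its original law. A measurable family of laws on a Polish space can be realized as a measurable function of $(w,p)$ and one uniform variable. This construction thus defines a market satisfying Assumption 1.

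The mean responses change by $t\zeta_w\vartheta_w\mathbb E[\varphi Y]$ and $t\zeta_w\vartheta_w\mathbb E[\varphi Z]$. These changes have supremum norm at most $C|t|$. By hypothesis and the product rule, they satisfy (2) with constant $C_\epsilon|t|$. For small $t$, the bounds in Assumptions 2–4 therefore hold with $2L$ and $\bar\rho$. The contraction mapping theorem gives an equilibrium $p_{w,t}$ with $\|p_{w,t}-p_w^*\|_\infty\le C|t|$.

The variance $v_w(p)=\mathbb E[\varphi^2]=\mathbb E[\varphi Y]-\lambda_w\mathbb E[\varphi Z]$ is Lipschitz in $p$ and equals $\sigma_w^2$ at $p_w^*$. The function $y-\lambda_wz$ has zero derivative at $p_w^*$. For small $t$ we have $\vartheta_w(p_{w,t})=1$. Subtracting $\lambda_w$ times the market-clearing equation from the equilibrium value gives
$$V_{w,t}=y(w,p_{w,t})-\lambda_wz(w,p_{w,t})+t\zeta_wv_w(p_{w,t})=V_w+t\zeta_w\sigma_w^2+O(t^2).$$
The total effect in market $t$ is thus $\tau^*_{\rm TOT}+t\sqrt\Gamma+O(t^2)$.

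One response at $(w,p)$ has Fisher information at most
$$(1+C|t|)\,\zeta_w^2\vartheta_w(p)^2v_w(p)\le(1+C\epsilon)\,c_w(p)$$
for $|t|\le\epsilon$, because $\vartheta_w(p)=0$ unless $\|p-p_w^*\|_2\le\epsilon$. The scores of successive participants are martingale differences. An experiment of cost at most $n$ therefore has information $\mathcal F(t)\le(1+C\epsilon)n$.

The van Trees inequality (Gill and Levit, 1995), with a squared-cosine prior on $[-t_0,t_0]$, bounds the Bayes risk of any estimator of $t$ below by $\{\sup_t\mathcal F(t)+\pi^2/t_0^2\}^{-1}$. Apply it with $t_0=1/(\epsilon\sqrt n)$ to the estimator $(\hat\tau-\tau^*_{\rm TOT})/\sqrt\Gamma$. The $O(t^2)$ term is $o(n^{-1/2})$. For large $n$, the worst-case mean squared error is therefore at least $(1-C\epsilon)\Gamma/n$. Rescaling $\epsilon$ finishes the proof. ∎

### A.8 Proof of Proposition 8

On $\mathcal S$ we have $ca_{ij}\le\pi_{ij}\le Ca_{ij}$ and $\int\pi_i\,d\mu\le1-c$, with constants depending on $b$. Assumption 2 follows.

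Next,
$$D\pi_i[u]=-\beta_i\pi_i\Big(u-\int\pi_iu\,d\mu\Big).$$
By induction, $D^k\pi_i[u_1,\dots,u_k]$ is a sum of boundedly many terms $\pm\beta_i^k\pi_iu_{P_0}\prod_{l\ge1}\int\pi_iu_{P_l}\,d\mu$. Here the $P_l$ partition $\{1,\dots,k\}$, the set $P_0$ may be empty, and $u_P=\prod_{l\in P}u_l$.

Take a test function $u_0$ and exponents with $\sum_{l=0}^k1/r_l=1$. Apply Hölder's inequality first under the subprobability measure $\pi_i\,d\mu$ and then over buyers:
$$\mathbb E\int|u_0|\,\big|D^k\pi_i[u_1,\dots,u_k]\big|\,d\mu\le C\,\mathbb E\prod_{l=0}^k\|u_l\|_{L^{r_l}(\pi_id\mu)}\le C\prod_{l=0}^k\|u_l\|_{r_l}.$$
The last step uses $\mathbb E[\pi_{ij}]\le C$. Duality gives (2) for $z$, and taking $u_0=b$ gives it for $y$.

For small $\eta$, the operator
$$u+Dz(p)u=\big(1-\eta\,\mathbb E[\beta_i\pi_i]\big)u+\eta\,\mathbb E\Big[\beta_i\pi_i\int\pi_iu\,d\mu\Big]$$
is symmetric and preserves positivity. It maps the constant $1$ to $1-\eta\,\mathbb E[\beta_i\pi_i(1-\int\pi_i\,d\mu)]\le1-c\eta$. Schur's test gives Assumption 4.

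For Assumption 5 in the continuum version, use $\|\pi_i(p)-\pi_i(p')\|_1\le C\int a_i|p-p'|\,d\mu$. In the discrete version, change one price at a time. Changing $p_j$ alters the buyer's choice with probability equal to the change in her probability of choosing $j$, which is at most $Ca_{ij}|p_j-p_j'|/J$. In both versions, $\mathbb E\|X_i(p)-X_i(p')\|_1\le C\|p-p'\|_1$. Since $\|X_i\|_1\le1$ and $|v_{ij}|\le b$, Assumption 5 follows. ∎

## Appendix B: Concentration Bounds

**Lemma 12.** *Under Assumptions 1–4:*

*(a) $X=O_{\rm str}(a)$ implies $X=O_{\rm wk}(a)$. Bounds of either kind add over sums. Applying a linear map that is determined by $\hat p$, and has norm at most $a'$ in every $L^r$, multiplies either bound by $a'$.*

*(b) The sampling error of a batch of size $b$, at a price determined by earlier data, is $O_{\rm str}(\sqrt{d/b}+d/b)$. If the batch follows the pilot, the error is also $O_{\rm wk}(b^{-1/2})$.*

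*(c) Let $M=D^kF(\hat p)$ with $F\in\{f,g\}$ and $2\le k\le s$, and let $X_2,\dots,X_k$ be $O_{\rm str}(\delta)$. If $X_1=O_{\rm str}(a)$, then $M[X_1,\dots,X_k]=O_{\rm str}(a\delta^{k-1})$. If $X_1=O_{\rm wk}(a)$ and $X_1$ is independent of $(X_2,\dots,X_k)$ given $\hat p$, then $M[X_1,\dots,X_k]=O_{\rm wk}(a\delta^{k-1})$.*

*Proof.* (a) We have $\mathsf w_\alpha(X)\le\mathbb E[\|X\|_2^2\mid\hat p]^{1/2}$, so Jensen's inequality gives the first claim. Both $\|\cdot\|_{(r)}$ and $\mathsf w_\alpha$ satisfy the triangle inequality. Composing an admissible functional $\ell$ with the linear map and dividing by $a'$ gives another admissible functional.

(b) Rosenthal's (1970) inequality states that, for independent centered variables and $r\ge2$,
$$\mathbb E\Big|\sum_i\xi_i\Big|^r\le C_r\Big\{\Big(\sum_i\mathbb E\xi_i^2\Big)^{r/2}+\sum_i\mathbb E|\xi_i|^r\Big\}.$$
Condition on earlier data. For each good, $|Z_{ij}|\le Ld$ and $\mathbb E[Z_{ij}^2]\le L^2d$. The sampling error for that good thus has $r$-th absolute moment at most $C_r\{(d/b)^{r/2}+(d/b)^{r-1}\}$. Integrating over goods proves the first bound.

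If $|\ell(u)|\le\|u\|_2$ for all $u$, then $\ell(u)=\int vu\,d\mu$ for some $v$ with $\|v\|_2\le1$. By Cauchy–Schwarz and Assumption 2,
$$\mathbb E\big[\ell(Z_i(p))^2\big]\le\mathbb E\Big[\|Z_i(p)\|_1\int v^2|Z_i(p)|\,d\mu\Big]\le L^2. \tag{15}$$
Since $\|u\|_\alpha\le\|u\|_2$, this proves the second bound. Both arguments also apply to the bounded outcomes.

(c) By (2) and Hölder's inequality, $\|M[X_1,\dots,X_k]\|_{(r)}\le L_1\prod_l\|X_l\|_{(rk)}$. This proves the first claim.

For the second, fix $\alpha<\alpha'<2$ and define $r<\infty$ by $1/\alpha=1/\alpha'+(k-1)/r$. If $|\ell(u)|\le\|u\|_\alpha$, then
$$\big|\ell(M[u,X_2,\dots,X_k])\big|\le L_1\|u\|_{\alpha'}\prod_{l\ge2}\|X_l\|_r.$$
Conditioning on $(\hat p,X_2,\dots,X_k)$ and using independence,
$$\mathsf w_\alpha(M[X_1,\dots,X_k])\le L_1\,\mathsf w_{\alpha'}(X_1)\ \mathbb E\Big[\prod_{l\ge2}\|X_l\|_r^2\,\Big|\,\hat p\Big]^{1/2}.$$
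By the Hölder and Jensen inequalities, every $L^q$ norm of the right side is at most $C_{\alpha,q}\,a\delta^{k-1}$. ∎
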